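\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Ext}{Ext}

\title{Squaring operations and the Leibniz rule in the $RO(C_2)$-graded
and real motivic Adams spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tilson's formula for $d_2(sq^i(x))$ in the
$C_2$-equivariant and real motivic Adams spectral sequences. The total square of
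$x$ is a $d_2$-cycle, and the formula follows on expanding it by the Leibniz
rule. The argument removes the hypothesis that $x$ is a permanent cycle and
corrects a parity in the original statement. As an application we compute
$d_2(h_n)$ for all $n\geq2$.
\end{abstract}
\tableofcontents

\section{Introduction}
Steenrod operations on $\Ext$ are among the few systematic sources of Adams
differentials. Kahn \cite{Kahn} found differentials on the squares of a
permanent cycle. Milgram \cite[Theorem 4.1.1]{Milgram} computed $d_2$ on the
squares of an arbitrary class, and Bruner \cite[Chapters IV--VI]{BMMS} developed
the general theory. Tilson \cite{Tilson} adapted Bruner's method to the
$C_2$-equivariant and real motivic settings, where he obtained a formula for
$d_2$ on the squares of a permanent cycle. We prove that formula for every class.

\begin{thm}\label{thm:main}
In the $RO(C_2)$-graded or real motivic Adams spectral sequence for the sphere,
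every $x\in\Ext^{s,p,q}_{\cA_*}(\M_2,\M_2)$ satisfies
\[
d_2\,sq^{i-1}x=\alpha_{i+p,q}\,sq^ix
\]
for all $i$, where $\alpha_{j,q}\in\Ext^{1,1,0}_{\cA_*}(\M_2,\M_2)$ is given by
\[
\alpha_{j,q}=\begin{cases}
h_0 & j\equiv1,\ q\equiv1 \pmod 2\\
h_0+\rho h_1 & j\equiv1,\ q\equiv0 \pmod 2\\
\rho h_1 & j\equiv0,\ q\equiv1 \pmod 2\\
0 & j\equiv0,\ q\equiv0 \pmod 2.
\end{cases}
\]
\end{thm}

Here $\M_2$ is the mod $2$ homology of a point and $\cA_*$ is the dual Steenrod
algebra. The class $x$ has filtration $s$, internal degree $p$ and weight $q$, so
its stem is $p-s$. The operation $sq^i$ takes $\Ext^{s,p,q}$ to
$\Ext^{s+i,2p,2q}$.

\begin{rmk}
The coefficient printed in \cite[Theorem 1.1]{Tilson} is $\alpha_{i,q}$. This is
the same as ours when $p$ is even, as it is in all the applications made there.
For odd $p$ the correction is necessary. Taking $x=h_0$ and $i=1$ would otherwise
give $d_2\,sq^0h_0=(h_0+\rho h_1)h_0^2$, and passing to underlying spectra would
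make $h_0^3$ a boundary classically. The discrepancy can be traced to a second
indexing, $P^j=sq^{p-j}$, which also occurs in \cite[Section 5]{Tilson}. In that
indexing Theorem~\ref{thm:main} reads $d_2P^{j+1}x=\alpha_{j,q}P^jx$, with
Tilson's coefficients for every $p$.
\end{rmk}

\begin{cor}\label{cor:hopf}
In both spectral sequences $d_2(h_2)=h_0h_1^2=0$, and
$d_2(h_{n+1})=(h_0+\rho h_1)h_n^2$ for $n\geq2$. The latter is nonzero for
$n\geq3$.
\end{cor}

The idea of the proof is to make the computation $d_2(x^2)=2x\,d_2x=0$
equivariant for the group $\Sigma_2$ that interchanges the factors. Doing so
adjoins to $\Ext$ the generator $u$ of $H^*(\Sigma_2;\F_2)$, and replaces $x^2$
by the total square $\sum_i sq^i(x)u^{s-i}\iota$, where $\iota$ is a Thom class.
There are three differentials to establish:
\[
d_2\Big(\sum_i sq^i(x)\,u^{s-i}\iota\Big)=0,\qquad
d_2\iota=c(\lambda)\,u\iota,\qquad
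d_2u=c(-1)\,u^2 .
\]
Here $\lambda$ is the twist on $S^{p-s,q}\wedge S^{p-s,q}$, and $c(\lambda)$ is
the class of $1-\lambda$ on the Adams $1$-line. The theorem follows by comparing
powers of $u$.

Tilson's proof builds an $H_\infty$-structure on the Adams tower by obstruction
theory, identifies extended powers of spheres with stunted equivariant projective
spaces, computes their attaching maps, and transports the answer to motivic
spectra. None of these steps occurs here. For the classical spectral sequence,
Burklund and Xu \cite{BX} streamline Bruner's method by reading the differentials
from the quadratic construction on a synthetic sphere. We need neither a
synthetic category nor the cell structure of a quadratic construction, since we
only ever consider two adjacent Postnikov layers.

The work closest to ours in technique is that of Balderrama \cite{Balderrama}. He
studies total power operations through Postnikov towers of diagrams, and a
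transfer term like the one in Proposition~\ref{prop:cycle} appears in his
formulas. Defining the squares as coefficients of a total square goes back to
Steenrod \cite{SE}. The filtration of a smash square in Lemma~\ref{lem:square} is
the familiar one that shows the Tate square to be exact
\cite[Proposition III.1.1]{NS}.

\subsection{Outline of the paper}
Sections \ref{sec:adams} and \ref{sec:diagrams} state the standard results we use
and recall the Leibniz rule. Section~\ref{sec:power} proves the first of the three
differentials, and Section~\ref{sec:thom} proves the other two. They are combined
in Section~\ref{sec:d2}. The equivariant and motivic cases are treated together
throughout.

\section{Background on the Adams spectral sequences}\label{sec:adams}
We work in the symmetric monoidal stable $\infty$-category of $C_2$-spectra or of
motivic spectra over $\R$. Its unit is $S=S^{0,0}$, and equivariantly $S^{1,1}$
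is the sign sphere. We write $F(-,-)$ for the \emph{ordinary} spectrum of maps
between two objects, and $\bS$ for the ordinary sphere spectrum. A
$\Sigma_2$-action always means a functor out of the groupoid $B\Sigma_2$.

Let $H$ be the Eilenberg--Mac\,Lane spectrum of the constant Mackey functor
$\F_2$, or the spectrum representing mod $2$ motivic cohomology. It is an
$E_\infty$-ring, so $R=H^{\wedge\bullet+1}$ is a cosimplicial $E_\infty$-ring and
the functor $F(-,R)$ is lax symmetric monoidal. The Adams spectral sequence in
weight $q$ is the Bousfield--Kan spectral sequence of $F(S^{0,q},R)$. Using
$S^{n,q}$ in place of $S^{0,q}$ only shifts the grading. We need three facts.

\begin{enumerate}
\item[(A)] We have $\pi_{0,0}H=\F_2$ and $\pi_{1,0}H=0$, and
$\cA_*=\pi_{**}(H\wedge H)$ is free over $\M_2=\pi_{**}H$
\cite{HK,Voevodsky}. Thus $\pi_{**}R$ is the cobar construction, whose cohomology
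is $\Ext=\Ext_{\cA_*}(\M_2,\M_2)$.
\item[(B)] The twist on $S^{n,q}\wedge S^{n,q}$ is
$(-1)^{n-q}\varepsilon^q\in\pi_{0,0}S$, where $\varepsilon$ denotes the twist on
$S^{1,1}\wedge S^{1,1}$. Indeed, twists of invertible objects multiply under smash
product, and that of $S^{1,0}$ is $-1$.
\item[(C)] The elements $1-\varepsilon$ and $2$ are detected by $h_0$ and
$h_0+\rho h_1$, where $h_0=[\tau_0]$ and $h_1=[\xi_1]$. See
\cite[Section 8]{DI} for the motivic case. Its image under Betti realization
\cite[Section 4]{HO} is the equivariant case.
\end{enumerate}

By (A), a unit $\lambda\in\pi_{0,0}S$ acts as the identity on $\pi_{**}R$, and
$1-\lambda$ has positive Adams filtration. Let $c(\lambda)\in\Ext^{1,1,0}$ be its
class modulo filtration $2$. From
$1-\lambda\lambda'=(1-\lambda)+\lambda(1-\lambda')$ and (C) we get
\begin{equation}\label{eq:c}
c(\lambda\lambda')=c(\lambda)+c(\lambda'),\qquad c(\varepsilon)=h_0,\qquad
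c(-1)=h_0+\rho h_1 .
\end{equation}

\section{Background on diagrams of spectra, pairings}\label{sec:diagrams}
Let $X$ be a diagram of ordinary spectra indexed by a small category $J$. We write
$X_{\geq t}$, $X_{[t,t+1]}$ and $X_t$ for the objectwise truncations having
homotopy in the indicated degrees, and call $X$ \emph{$t$-connective} if
$X=X_{\geq t}$. Smash products of diagrams are also formed objectwise.

\begin{defn}
Let $E^{s,t}(X)=H^s(J;\pi_tX)$, the group of homotopy classes of maps from the
constant diagram $\bS^{t-s}$ to $X_t$. Define
$d_2\colon E^{s,t}(X)\to E^{s+2,t+1}(X)$ by composition with the boundary map of
the cofiber sequence $X_{t+1}\to X_{[t,t+1]}\to X_t$.
\end{defn}

This is natural in $X$ and in $J$. For $J=\Delta$, the d\'ecalage theorem
\cite[Proposition 6.3]{Levine} says that it is the $E_2$-page of the
Bousfield--Kan spectral sequence of $X$ with its differential, up to sign. We
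ignore signs, since all our computations take place in $\F_2$-vector spaces.

\begin{lemma}\label{lem:square}
Let $\mu\colon X\wedge Y\to Z$ be a map of diagrams, let $m=a+b$, and put
$K=(X_{\geq a+1}\wedge Y_b)\vee(X_a\wedge Y_{\geq b+1})$. There is a commutative
square
\[
\xymatrix@C=5em{
X_a\wedge Y_b\ar[r]^-{(\partial\wedge1,\,1\wedge\partial)}\ar[d]&\Sigma K\ar[d]\\
Z_m\ar[r]^-{\partial}&\Sigma Z_{m+1}}
\]
in which each $\partial$ is a Postnikov boundary map and the vertical maps are
given by $\mu$ on the lowest homotopy groups. If $X=Y$, $a=b$, and $\mu$ is
equivariant for the twist and a $\Sigma_2$-action on $Z$, then the square is
equivariant and $K\simeq\Sigma_{2+}\wedge(X_{\geq a+1}\wedge X_a)$.
\end{lemma}

\begin{proof}
Let $Q$ be the pullback of
$X_{\geq a}\wedge Y_b\to X_a\wedge Y_b\leftarrow X_a\wedge Y_{\geq b}$. The fiber
of $X_{\geq a}\wedge Y_{\geq b}\to Q$ is $X_{\geq a+1}\wedge Y_{\geq b+1}$, which
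is $(m+2)$-connective. So the map $X_{\geq a}\wedge Y_{\geq b}\to Z_{[m,m+1]}$
induced by $\mu$ extends uniquely over $Q$. The fiber of $Q\to X_a\wedge Y_b$ is
$K$, which is $(m+1)$-connective. We therefore get a map of cofiber sequences
\[
\xymatrix{
K\ar[r]\ar[d]&Q\ar[r]\ar[d]&X_a\wedge Y_b\ar[d]\\
Z_{m+1}\ar[r]&Z_{[m,m+1]}\ar[r]&Z_m ,}
\]
whose boundary maps form the required square. The outer vertical maps are
determined by their effect on the lowest homotopy groups. Precomposing with the
maps from $X_{\geq a}\wedge Y_{\geq b}$, $X_{\geq a+1}\wedge Y_{\geq b}$ and
$X_{\geq a}\wedge Y_{\geq b+1}$ shows that this effect is that of $\mu$.

In the symmetric case the twist interchanges the two legs of the pullback, so it
acts on $Q$ and interchanges the summands of $K$. The same argument then applies to
diagrams on $J\times B\Sigma_2$.
\end{proof}

Precomposing the square with $x\wedge y$, for classes $x\in E^{*,a}(X)$ and
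$y\in E^{*,b}(Y)$, gives the Leibniz rule
$d_2(xy)=d_2(x)\,y+x\,d_2(y)$ for the cup product.

\section{Power operations in $\Ext$}\label{sec:power}
We first recall the operations. Let $C$ be the cosimplicial chain complex of
normalized mod $2$ chains on the standard simplices. It is a projective resolution
of the constant cosimplicial vector space $\F_2$, and $\mathrm{Hom}(C,A)$ is the
normalized cochain complex of a cosimplicial vector space $A$. Let $W$ be the
standard free $\F_2[\Sigma_2]$-resolution of $\F_2$, with generators $e_k$. Over
$\Delta\times B\Sigma_2$, both $W\otimes C$ and $C\otimes C$ resolve $\F_2$, and
the first is projective. So there is a map of resolutions
\[
D\colon W\otimes C\lra C\otimes C .
\]
For cochains $x,y$ of a cosimplicial commutative algebra, $x\cup_ky$ is
$(x\otimes y)\circ D(e_k\otimes-)$ followed by multiplication. For a cocycle $x$
of degree $s$ in $\pi_{**}R$ one has
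\[
sq^ix=[x\cup_{s-i}x]\quad\text{for }i\leq s,\qquad sq^ix=0\quad\text{for }i>s.
\]
These are the operations of \cite{May} and \cite[IV.2]{BMMS} that are used in
\cite{Tilson}. Those are defined from any equivariant comodule chain map
$W\otimes I\otimes I\to I$ extending the product of $\M_2$, where $I$ is the cobar
resolution, and the $\cup_k$-products of $\pi_{**}(H\wedge R)$ are such a map.

Now let $L$ be a copy of $S$ with a $\Sigma_2$-action. Regard
$F(S^{a,b}\wedge L,R)$ as a diagram on $\Delta\times B\Sigma_2$, with trivial
action on $S^{a,b}$ and $R$. The generator of $\Sigma_2$ acts by a unit of
$\pi_{0,0}S$, hence trivially on homotopy groups. Writing
$H^*(\Sigma_2;\F_2)=\F_2[u]$, the K\"unneth theorem gives
\begin{equation}\label{eq:kunneth}
E^{s,t}\big(F(S^{a,b}\wedge L,R)\big)
=\bigoplus_{k\geq0}\Ext^{s-k,\,a+t,\,b}\cdot u^k\iota_L .
\end{equation}
Here $y\,u^k\iota_L$ is the cup product of a class $y$ pulled back from $\Delta$,
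a power of $u\in E^{1,0}(F(S,R))$, and the generator $\iota_L$ of
$E^{0,0}(F(L,R))=\F_2$. The Leibniz rule applies to this product, and by
naturality $d_2y$ is the Adams differential.

Fix $x\in\Ext^{s,p,q}$ and put
\[
T=S^{p-s,q},\qquad X=F(T,R),\qquad Z=F(T\wedge T,R).
\]
With the twist action, $T\wedge T=S^{2p-2s,2q}\wedge L$ for an $L$ as above. The
pairing $X\wedge X\to Z$ is equivariant, and $x$ is a map of cosimplicial spectra
$\bS\to X_s$.

\begin{defn}
The \emph{total square} $P(x)\in E^{2s,2s}(Z)$ is the map of diagrams on
$\Delta\times B\Sigma_2$
\[
\bS=\bS\wedge\bS\xrightarrow{\ x\wedge x\ }X_s\wedge X_s\lra Z_{2s}.
\]
\end{defn}

\begin{prop}\label{prop:cycle}
We have $P(x)=\sum_{i\leq s}sq^i(x)\,u^{s-i}\iota_L$ and $d_2P(x)=0$.
\end{prop}

\begin{proof}
Put $A=\pi_{p,q}R$ and $B=\pi_{2p,2q}R$. For connectivity reasons, the equivariant
map $X_s\wedge X_s\to Z_{2s}$ is determined by its effect on $\pi_{2s}$, which is
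the product $A\otimes A\to B$. As the Eilenberg--Mac\,Lane functor is lax symmetric
monoidal, we may therefore compute $P(x)$ in chain complexes over $\F_2$. There it
is the cocycle
\[
W\otimes C\xrightarrow{\ D\ }C\otimes C\xrightarrow{\ x\otimes x\ }
A[s]\otimes A[s]\lra B[2s].
\]
Since $u^k$ is dual to $e_k$, its coefficient is $[x\cup_kx]$. This is the first
claim.

By Lemma~\ref{lem:square}, $d_2P(x)$ factors through a map
$\Sigma K\to\Sigma Z_{2s+1}$, where $K$ is induced from the trivial group.
Multiplication by $u$ is a map $\Sigma Z_{2s+1}\to\Sigma^2Z_{2s+1}$ that becomes
null when the action is forgotten. By adjunction, its composite with any map from
an induced object is null. Thus $u\cdot d_2P(x)=0$, and multiplication by $u$ is
injective by \eqref{eq:kunneth}.
\end{proof}

\section{Thom classes and Euler classes}\label{sec:thom}
It remains to find the differentials on $\iota_L$ and $u$.

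\begin{prop}\label{prop:thom}
Let $L$ be a copy of $S$ with a $\Sigma_2$-action whose generator acts by
$\lambda\in\pi_{0,0}S$. Then $d_2\iota_L=c(\lambda)\,u\iota_L$.
\end{prop}

\begin{proof}
Put $Y=F(L,R)$. The differential lies in
\[
E^{2,1}(Y)=\big(\Ext^{2,1,0}\oplus\Ext^{1,1,0}u\oplus\Ext^{0,1,0}u^2\big)\iota_L ,
\]
and $\Ext^{0,1,0}\subset\pi_{1,0}H=0$. Restricting the action along
$\Z\to\Sigma_2$ has the sole effect of setting $u^2=0$, so we may compute over
$\Delta\times B\Z$.

Let $M_1\to M\to M_0$ be the totalization of $Y_1\to Y_{[0,1]}\to Y_0$. Then $d_2$
is the boundary map of $M_1^{h\Z}\to M^{h\Z}\to M_0^{h\Z}$, and $(-)^{h\Z}$ is the
fiber of $1-\lambda$. Let $e\in\pi_0M$ come from the unit of $R$. The element
$(1-\lambda)e$ is the image of $c(\lambda)\in\Ext^{1,1,0}=\pi_0M_1$. This is the
definition of $c(\lambda)$, transported by naturality of the Bousfield--Kan
spectral sequence along $Y\leftarrow Y_{\geq0}\to Y_{[0,1]}\leftarrow Y_1$. Hence
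$e$ and $c(\lambda)$ define a map from the left square to the right square:
\[
\xymatrix{
0\ar[r]\ar[d]&\bS\ar[d]^{1}&&M_1\ar[r]\ar[d]_{1-\lambda}&M\ar[d]^{1-\lambda}\\
\bS\ar[r]^{1}&\bS&&M_1\ar[r]&M.}
\]
Taking vertical fibers and then horizontal cofibers gives a map of cofiber
sequences
\[
\big(\bS^{-1}\to0\to\bS\big)\lra\big(M_1^{h\Z}\to M^{h\Z}\to M_0^{h\Z}\big).
\]
Its last component lifts $1\in\pi_0M_0$, so it is $\iota_L$. Its first component
is therefore $d_2\iota_L$. By construction this is the image of $c(\lambda)$ under
$\Sigma^{-1}M_1\to M_1^{h\Z}$, which is $c(\lambda)u\iota_L$ because $\Z$ acts
trivially on the layer $Y_1$.
\end{proof}

\begin{cor}\label{cor:u}
We have $d_2u=c(-1)\,u^2$.
\end{cor}

\begin{proof}
Let $\sigma$ be the sign representation of $\Sigma_2$. Take
$L=\bS^{1-\sigma}\wedge S$, for which $\lambda=-1$, and put
$Y=F(L,R)=\bS^{\sigma-1}\wedge F(S,R)$. Since $\bS^{\sigma-1}$ is $0$-connective,
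the unit of $R$ gives a map $\bS^{\sigma-1}\to Y_{[0,1]}$. Its projection to $Y_0$
is the mod $2$ Thom class. Restricting along the zero section
$\bS^{-1}\to\bS^{\sigma-1}$, we see that the Euler class
$w_1(\sigma)\iota_L=u\iota_L$ lifts to $Y_{[0,1]}$. Thus
\[
0=d_2(u\iota_L)=\big(d_2u+c(-1)u^2\big)\iota_L ,
\]
and we may cancel $\iota_L$ by \eqref{eq:kunneth}.
\end{proof}

\section{$d_2$ in the Adams spectral sequence}\label{sec:d2}
\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $L$ be as in Proposition~\ref{prop:cycle}. By (B), the generator of $\Sigma_2$
acts on it by $(-1)^{p-s-q}\varepsilon^q$. The Leibniz rule,
Proposition~\ref{prop:thom} and Corollary~\ref{cor:u} show that
$d_2(u^{s-i}\iota_L)$ is $u^{s-i+1}\iota_L$ times
\[
(s-i)\,c(-1)+c\big((-1)^{p-s-q}\varepsilon^q\big)
=(i+p)(h_0+\rho h_1)+q\,\rho h_1=\alpha_{i+p,q},
\]
where we have used \eqref{eq:c}. Proposition~\ref{prop:cycle} now gives
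\[
0=d_2\Big(\sum_{i\leq s}sq^i(x)\,u^{s-i}\iota_L\Big)
=\sum_{i\leq s+1}\big(d_2\,sq^{i-1}x+\alpha_{i+p,q}\,sq^ix\big)\,u^{s-i+1}\iota_L .
\]
By \eqref{eq:kunneth} every coefficient vanishes. This proves the formula for
$i\leq s+1$, and for larger $i$ both of its sides are zero.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{cor:hopf}]
For $n\geq1$ the class $h_n=[\xi_1^{2^{n-1}}]$ lies in $\Ext^{1,2^n,2^{n-1}}$. On
$1$-cochains $\cup_1$ is the product of $\cA_*$, so $sq^0h_n=h_{n+1}$, while
$sq^1h_n=h_n^2$. Apply Theorem~\ref{thm:main} with $i=1$. For $n=1$ the weight is
odd and we get $h_0h_1^2$, which vanishes since $h_0h_1=0$ \cite{DI}. For $n\geq2$
the weight is even and we get $(h_0+\rho h_1)h_n^2$. This maps to the classical
element $h_0h_n^2$, which is nonzero for $n\geq3$ \cite{Adams}.
\end{proof}

The permanent cycle hypothesis confines the method of \cite{Tilson} to $n\leq3$,
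and the case $n=4$ is predicted there. Balderrama, Culver and Quigley \cite{BCQ}
established the whole family by a different route, which rests on computing the real
motivic $\Ext$ through filtration $3$.

\end{document}
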